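\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\enf}{\rightsquigarrow}
\newcommand{\reach}{\to^{*}}
\newcommand{\out}{\mathit{out}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\Tag}{\mathit{Tag}}
\newcommand{\Esc}{\mathit{Esc}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathbin{\mathbf U}}
\newcommand{\sr}{\mathsf r}
\newcommand{\sg}{\mathsf g}
\newcommand{\sk}{\mathsf c}
\newcommand{\sq}{\mathsf s}
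\newcommand{\sh}{\mathsf h}
\newcommand{\sd}{\mathsf d}

\title{The Complexity of Runtime Enforcement with\\ Boundedly Many Modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An enforcement monitor edits the trace of a system, while it is being produced, so that the result meets a specification. This paper determines how hard it is to decide whether a bounded number of edits suffices for all traces of a system. This is the \emph{streaming bounded repair problem}, whose complexity Benedikt, Puppis and Riveros left open in 2011. We show that it is EXPTIME-complete for nondeterministic automata and 2EXPTIME-complete for LTL, and we also classify the mixed cases. The lower bounds exploit the fact that a bound on the edits divides control over the actions between the system and the monitor, much as in bidirectional enforcement.
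\end{abstract}

\section{Introduction}

In \emph{runtime enforcement}~\cite{Sch00,LBW05}, a \emph{monitor} is placed between a system and its environment. It suppresses, inserts and replaces actions so that the trace reaching the environment is correct. Correctness alone is easy to achieve, since the monitor may discard everything and emit a fixed correct trace. One therefore also asks the monitor to intervene rarely.

Benedikt, Puppis and Riveros~\cite{BPR11,BPR13} turned this requirement into a decision problem. Given a \emph{restriction} $R$, the traces that the system may produce, and a \emph{target} $T$, the correct traces, is there a monitor that transforms every trace of $R$ into one of $T$ with a number of edits that is bounded independently of the trace? They classified the offline variant, in which the whole trace is known in advance, for deterministic automata (DFAs), nondeterministic automata (NFAs) and LTL formulas. They also solved the online, or \emph{streaming}, variant for DFAs in polynomial time. For NFAs they left it between PSPACE and EXPTIME, and for LTL between EXPSPACE and 2EXPTIME, with further gaps when $R$ and $T$ are given in different formalisms. To our knowledge, these gaps have remained open.

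Our approach to them has a parallel in the bidirectional view of enforcement due to Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir~\cite{ACFI23}. Those authors observe that what a transformation achieves depends on who controls the action. Their monitors have limited power over inputs, and use insertions to keep the execution going. The repair problem appears to have no such asymmetry, as every action can be edited. However, a bound $K$ on the edits creates one. An action that is repeated $K+1$ times cannot be disabled, so the system controls it. An inserted action is chosen by the monitor, which cannot take it back. A single trace can thus carry a dialogue between the two parties.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
$R\ \backslash\ T$ & fixed & DFA & NFA & LTL\\ \hline
fixed & -- & in P & PSPACE & \textbf{PSPACE}\\
DFA & in P & in P & PSPACE & \textbf{EXPSPACE}\\
NFA & \textbf{in P} & \textbf{PSPACE} & \textbf{EXPTIME} & \textbf{EXPSPACE}\\
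LTL & \textbf{PSPACE} & \textbf{EXPSPACE} & \textbf{EXPSPACE} & \textbf{2EXPTIME}
\end{tabular}
\caption{The complexity of streaming bounded repair. Entries other than ``in P'' state completeness. Bold entries are new, and the others are from~\cite{BPR11,BPR13}. For a fixed side, the upper bound holds for every regular language and the lower bound for some.}
\label{tab}
\end{table}

Our contributions are:
\begin{enumerate}
\item[(i)] The classification in Table~\ref{tab} (Theorem~\ref{thm:main}). In particular, the problem is EXPTIME-complete for NFAs, even unambiguous ones, and 2EXPTIME-complete for LTL.
\item[(ii)] Algorithms that improve on determinisation when one side is simpler than the other (Lemma~\ref{lem:rounds} and Proposition~\ref{prop:fixed}).
\item[(iii)] A dialogue by which unions of languages simulate intersections, on both sides at once (Proposition~\ref{prop:dialogue}). It underlies the new lower bounds, and shows that the problem is undecidable for context-free restrictions (Corollary~\ref{cor:cfl}).
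\item[(iv)] The complexity of deciding whether a \emph{given} number of edits suffices, for NFAs (Theorem~\ref{thm:opt}).
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\emph{The Automata.} Traces are finite words over a finite alphabet $\Sigma$, which is part of the input. A \emph{graph} $G$ has finitely many states, $|G|$ in number, and directed edges labelled by letters. We write $s\reach s'$ when a possibly empty path leads from $s$ to $s'$. A graph is \emph{deterministic} (\emph{co-deterministic}) if no state has two outgoing (incoming) edges with the same label. An NFA is a graph with sets of initial and accepting states. A DFA is a deterministic NFA with one initial state; its transition function $\delta$ may be partial. An automaton is \emph{trim} if every state can reach an accepting one.

The \emph{subset automaton} $\cP(\cN)$ of a trim NFA $\cN$ has all nonempty sets of states of $\cN$ as its states, and $\delta(S,v)$ is the set of states reached from $S$ by $v$. If $\cN$ accepts some word, then $\cP(\cN)$ is a trim DFA for the same language. The graph $\cN^c$ has $c$-tuples of states as its states, and an edge labelled $a$ moves every coordinate along an edge labelled $a$.

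A \emph{component} is a strongly connected component. We write $\Lambda(s)$ for the set of labels of the paths that lie inside the component of $s$, wherever they start. This set contains the empty word and is closed under taking factors. A \emph{loop} on $s$ is the label of a possibly empty path from $s$ to $s$.

\begin{lemma}[Saturation]\label{lem:sat}
For every state $s$ of a graph and every graph $H$, there is a loop $z$ on $s$ such that $z\in\Lambda(t)$ implies $\Lambda(s)\subseteq\Lambda(t)$, for all states $t$ of $H$.
\end{lemma}
\begin{proof}
For each $t$ with $\Lambda(s)\not\subseteq\Lambda(t)$, take a loop on $s$ that has a factor outside $\Lambda(t)$. Concatenate these loops.
\end{proof}

We call such a loop \emph{saturating for $H$}. Its positive powers are saturating too.

We use the fact that any fixed nesting of quantifiers over states, Boolean connectives and reachability queries can be evaluated in NL~\cite{Imm88}. It can hence be evaluated in polynomial time, and also in log-squared space. The next test is essentially the one used in~\cite{BPR13}.

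\begin{lemma}[Inclusion]\label{lem:incl}
Given a state $s$ of a graph and a state $t$ of a deterministic or co-deterministic graph, $\Lambda(s)\subseteq\Lambda(t)$ can be decided in NL.
\end{lemma}
\begin{proof}
By reversing both graphs if necessary, assume that the second is deterministic. Restrict the graphs to the components of $s$ and $t$. We claim that the inclusion holds iff there are states $s'$ and $t'$ such that every word readable from $s'$ is readable from $t'$. This condition has the form described above.

If such states exist, the inclusion follows because every word of $\Lambda(s)$ is a suffix of a word readable from $s'$. If not, we build a path from $s$ by treating the states $t_1,t_2,\dots$ of the second component in turn. Suppose the path so far has label $x$ and ends in $s'$. If $t'=\delta(t_j,x)$ is defined, extend the path by one whose label is not readable from $t'$. The final label lies in $\Lambda(s)$ and is readable from no $t_j$.
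\end{proof}

\noindent\emph{The Logic.} LTL formulas are built from letters using Boolean connectives, the strong next operator $\X$ and the non-strict until operator $\U$, with the usual abbreviations $\F$ and $\G$. They are interpreted over nonempty finite words. Satisfiability is PSPACE-complete~\cite{DV13}.

The \emph{type} of a nonempty word is the set of subformulas of $\varphi$ that it satisfies, and the empty word has a type of its own. The type of $aw$ is determined by $a$ and the type of $w$. The types of words therefore form a trim, co-deterministic NFA $\cN_\varphi$ for $\varphi$, with at most $2^{|\varphi|}+1$ states. Its initial states are the types containing $\varphi$, and it accepts in the type of the empty word. It can be printed using polynomial working space. Our space-bounded algorithms recompute parts of this automaton, and of subset automata, whenever they need them.

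\section{A Bounded Enforcement Model}

We measure monitors by a modification count, as in~\cite{ACFI23}. For words, this is the aggregate cost of~\cite{BPR13}. The edit distance $\ed(a,y)$ between a letter and a word is $|y|-1$ if $a$ occurs in $y$, and $\max(1,|y|)$ otherwise.

\begin{definition}[Monitor]
A \emph{monitor} $m$ consists of two functions $\mathit{step}:\Sigma^*\times\Sigma\to\Sigma^*$ and $\fin:\Sigma^*\to\Sigma^*$. For $w=a_1\cdots a_n$, let $y_k=\mathit{step}(a_1\cdots a_{k-1},a_k)$ and define
\[
\out(w)=y_1\cdots y_n,\qquad m(w)=\out(w)\,\fin(w),\qquad
\mathit{mc}(m,w)=|\fin(w)|+\sum_{k=1}^n\ed(a_k,y_k).
\]
The $k$th letter \emph{passes} if $y_k=a_k$.
\end{definition}

\begin{definition}[Bounded Enforcement]
A monitor $m$ \emph{enforces $T$ on $R$ with bound $K$} if $m(w)\in T$ and $\mathit{mc}(m,w)\le K$ for all $w\in R$. We write $R\enf T$ if such $m$ and $K$ exist.
\end{definition}

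We repeatedly use the following consequence of the definition. If $u$ is a prefix of a word of $R$, then $\out(u)$ is a prefix of a word of $T$, and all but at most $K$ letters of $u$ pass. For regular languages, requiring monitors to be finite-state does not change the relation $\enf$ (Proposition~\ref{prop:synth}).

\begin{example}\label{ex:run}
Let
\[
R_1=\sr^+\sk_0^+\cup\sr^+\sk_1^+,\qquad
R_2=a\,\sr^+\sk_0^+\cup b\,\sr^+\sk_1^+,\qquad
T_1=\sg_1\sr^+\sk_0^+\cup\sg_0\sr^+\sk_1^+.
\]
Every word of $R_1$ is one insertion away from $T_1$, yet $R_1\enf T_1$ fails. After reading $\sr^{K+1}$, a monitor with bound $K$ has passed some $\sr$, so it has already emitted some $\sg_j$. The system then continues with $\sk_j^{K+1}$, and one of these letters passes. By contrast, $R_2\enf T_1$ holds, since the monitor can replace $a$ by $\sg_1$ and $b$ by $\sg_0$. It succeeds because it can name a continuation that the system has given up.
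\end{example}

\begin{theorem}[Classification]\label{thm:main}
The complexity of deciding $R\enf T$ is as stated in Table~\ref{tab}.
\end{theorem}
\begin{proof}
This follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, proved in the next two sections.
\end{proof}

\section{Synthesising Bounded Monitors}

If $R$ or $T$ is empty, then $R\enf T$ holds exactly when $R$ is empty. This can be tested within all the stated bounds. We therefore assume that $R$ and $T$ are recognised by trim DFAs $D_R$ and $D_T$, with initial states $p_0$ and $q_0$.

\begin{definition}[Component Simulation]
A relation $\mathcal S$ between the states of $D_R$ and $D_T$ is a \emph{simulation} if, whenever $(p,q)\in\mathcal S$ and $p\reach p'$, there is $q'$ with
\[
q\reach q',\qquad \Lambda(p')\subseteq\Lambda(q'),\qquad (p',q')\in\mathcal S.
\]
We call $p'$ a \emph{challenge} and $q'$ an \emph{answer}. The largest simulation is written $\preceq$. Its approximants are the full relation $\preceq_0$ and the relations $\preceq_{k+1}$, where $p\preceq_{k+1}q$ iff for every $p\reach p'$ there is $q\reach q'$ with $\Lambda(p')\subseteq\Lambda(q')$ and $p'\preceq_k q'$.
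\end{definition}

The following is the game characterisation of~\cite{BPR11,BPR13} in our notation. We include a proof to keep the paper self-contained.

\begin{proposition}[Synthesis]\label{prop:synth}
$R\enf T$ iff $p_0\preceq q_0$. In that case, a finite-state monitor achieves the bound $|D_R|(|D_T|^2+1)+|D_T|$.
\end{proposition}

\begin{theorem}[Upper Bounds]\label{thm:upper}
Every problem in Table~\ref{tab} belongs to the class stated there.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:incl}, the greatest fixpoint $\preceq$ can be computed in time polynomial in the size of the two DFAs. With Proposition~\ref{prop:synth} and determinisation, this gives P for DFAs, EXPTIME for NFAs and 2EXPTIME for LTL.

By Lemma~\ref{lem:rounds} below, it suffices to test $p_0\preceq_h q_0$ for $h=\min(|D_R|,|D_T|)$. A recursive evaluation stores a pair of states at each of $h$ levels. It thus uses space $O(h\log^2 n)$, where $n$ is the total size of the DFAs. For a DFA and an NFA, in either order, $h$ and $\log n$ are polynomial, which gives PSPACE. For an automaton and a formula, in either order, they are at most exponential, which gives EXPSPACE. The three bold entries with a fixed side are covered by Proposition~\ref{prop:fixed}.
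\end{proof}

\subsection{Upper Bound Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:synth}]
Suppose that $m$ enforces $T$ on $R$ with bound $K$. We show that
\[
\mathcal S=\{(\delta(p_0,u),\delta(q_0,\out(u)))\mid u\text{ is a prefix of a word of }R\}
\]
is a simulation; it clearly contains $(p_0,q_0)$. Let $(p,q)$ arise from $u$, and let $p'=\delta(p,v)$. Take a loop $z$ on $p'$ that is saturating for $D_T$, and run $m$ on $uvz^{K+|D_T|}$. At most $K$ copies of $z$ contain a letter that does not pass. The run of $D_T$ on the output changes component fewer than $|D_T|$ times. Hence some copy passes entirely and is read by $D_T$ inside one component. The state $q'$ reached after this copy satisfies $q\reach q'$, $(p',q')\in\mathcal S$ and $z\in\Lambda(q')$. By saturation, $\Lambda(p')\subseteq\Lambda(q')$.

Conversely, suppose that $p_0\preceq q_0$. The monitor tracks the state of $D_R$ on the input and the state of $D_T$ on the output. It suppresses the letters on which $D_R$ changes component. These letters divide the input into at most $|D_R|$ phases. For a phase that starts in state $p$, the monitor selects a state $q$, reachable from the current state of $D_T$, such that $\Lambda(p)\subseteq\Lambda(q)$ and $p\preceq q$. The first such state answers the challenge $p_0$ at $(p_0,q_0)$. Each later one answers the new starting state at the previously selected pair. This is possible because $D_T$ will remain able to reach $q$ throughout the phase.

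Suppose that the monitor has read $x$ in the current phase and receives a further letter $a$ of that phase. Then $xa\in\Lambda(p)\subseteq\Lambda(q)$. In a fixed order on the component of $q$, let $t$ be the first state from which $xa$ is readable inside the component. The monitor inserts a shortest word that takes $D_T$ to $\delta(t,x)$, and then emits $a$. The inserted word is empty when $t$ is the same as for the previous letter of the phase, and $t$ can only increase. A phase therefore needs at most $|D_T|$ nonempty insertions, each shorter than $|D_T|$.

At the end, the monitor appends a shortest word leading to an accepting state. This gives the stated bound. The monitor is finite-state because it needs to remember $x$ only through the partial map that $x$ induces on the component.
\end{proof}

\begin{lemma}[Rounds]\label{lem:rounds}
If $h\ge\min(|D_R|,|D_T|)$, then $\preceq_h$ equals $\preceq$.
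\end{lemma}
\begin{proof}
The relations $\preceq_k$ decrease with $k$ and contain $\preceq$. Moreover,
\begin{equation}\label{eq:mono}
p\preceq_k q\text{ and }p\reach p'\quad\text{imply}\quad p'\preceq_k q.
\end{equation}
Let $\hgt(s)\ge1$ be the largest number of components visited by a path from $s$.

\emph{Case $h\ge|D_T|$.} It suffices to show that $\{(p,q)\mid p\preceq_{\hgt(q)}q\}$ is a simulation. A challenge $p'$ has an answer $q'$ with $p'\preceq_{\hgt(q)-1}q'$. If $q'$ lies outside the component of $q$, then $\hgt(q')\le\hgt(q)-1$ and we are done. Otherwise $\Lambda(q')=\Lambda(q)$, and by~\eqref{eq:mono} we may answer with $q$ itself.

\emph{Case $h\ge|D_R|$.} Consider
\[
\mathcal S=\{(p,q)\mid\Lambda(p)\subseteq\Lambda(q)\text{ and }p\preceq_{\hgt(p)-1}q\}.
\]
A challenge $p'$ in the component of $p$ is answered by $q$, using~\eqref{eq:mono}. Any other challenge has $1\le\hgt(p')\le\hgt(p)-1$. It has an answer $q'$ with $p'\preceq_{\hgt(p)-2}q'$, and then $(p',q')\in\mathcal S$. So $\mathcal S$ is a simulation. If $p\preceq_h q$, every challenge has an answer that yields a pair in $\mathcal S$, and hence $p\preceq q$.
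\end{proof}

When one side is fixed, we can avoid determinising the other. We describe the fixed side by a formula in the style of Hennessy--Milner logic,
\[
\theta::=\mathsf{tt}\mid\mathsf{ff}\mid\theta\wedge\theta\mid\theta\vee\theta\mid\langle\Pi\rangle\theta,
\]
where $\Pi$ is a family of languages closed under supersets. Formulas are interpreted on the states of $\cP(\cN)$, for a trim NFA $\cN$. We let $S\models\langle\Pi\rangle\theta$ iff there is $S\reach S'$ with $\Lambda(S')\in\Pi$ and $S'\models\theta$. By structural induction, formulas are \emph{backward closed}: if $S\reach S'$ and $S'\models\theta$, then $S\models\theta$. We write $|\theta|$ for the number of nodes in the syntax tree, and $\{\bar y\}$ for the set of entries of a tuple $\bar y$.

\begin{lemma}[Small Witnesses]\label{lem:small}
For every $\theta$, with $c=|\theta|$, and all $S$ and $\Pi$:
\begin{enumerate}
\item[(a)] $S\models\theta$ iff $X\models\theta$ for some nonempty $X\subseteq S$ with $|X|\le c$;
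\item[(b)] $S\models\langle\Pi\rangle\theta$ iff there are $\bar x\in S^c$ and $\bar y$ such that $\bar x\reach\bar y$ in $\cN^c$, $\Lambda(\bar y)\in\Pi$ and $\{\bar y\}\models\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) implies that $\theta$ is preserved under supersets. Given this, the Boolean cases of an induction for (a) are immediate, and the case $\langle\Pi\rangle\theta$ follows from (b). It remains to derive (b) from (a), for the same $\theta$. Call a word $z$ \emph{idempotent} if $z$ and $zz$ induce the same relation on the states of $\cN$. Every word has an idempotent positive power.

Suppose that $\bar x$ and $\bar y$ exist, and let $v$ label a path between them. Take an idempotent loop $z$ on $\bar y$ that is saturating for $\cP(\cN)$. The set $S'=\delta(S,vz)$ contains $\{\bar y\}$, so $S'\models\theta$. By idempotence, $z$ is a loop on $S'$. Hence $\Lambda(\bar y)\subseteq\Lambda(S')$ and $\Lambda(S')\in\Pi$.

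Conversely, let $S'=\delta(S,v)$ satisfy $\Lambda(S')\in\Pi$ and $S'\models\theta$. By (a), there are $x'_1,\dots,x'_c\in S'$ with $\{\bar x'\}\models\theta$. Take an idempotent loop $z$ on $S'$ that is saturating for $\cN^c$. Every state in $S'$ has a $z$-predecessor in $S'$. Follow predecessors from $x'_k$ until a state $y_k$ repeats. Positive powers of $z$ lead from $y_k$ to $y_k$ and from $y_k$ to $x'_k$, and by idempotence so does $z$ itself.

Thus $z$ is a loop on $\bar y$, which gives $\Lambda(S')\subseteq\Lambda(\bar y)$ and $\Lambda(\bar y)\in\Pi$. The set $\delta(\{\bar y\},z)$ contains $\{\bar x'\}$ and so satisfies $\theta$. By backward closure, $\{\bar y\}\models\theta$. Finally, each $y_k$ is reached by $v$ from some $x_k\in S$.
\end{proof}

\begin{proposition}[A Fixed Side]\label{prop:fixed}
For a fixed regular target, the problem is in NL for NFA restrictions and in PSPACE for LTL restrictions. For a fixed regular restriction, it is in PSPACE for LTL targets.
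\end{proposition}
\begin{proof}
Let $D$ be a trim DFA for the fixed side, and let $\cN$ be a trim NFA for the other side, namely $\cN_\varphi$ in the case of a formula. For a state $s$ of $D$, let $Q_s=\{s'\mid s\reach s'\}$. Put $\alpha_{s,0}=\mathsf{tt}$, $\beta_{s,0}=\mathsf{ff}$ and
\begin{align*}
\alpha_{s,k+1}&=\bigwedge_{s'\in Q_s}\big\langle\{L\mid\Lambda(s')\subseteq L\}\big\rangle\,\alpha_{s',k},\\
\beta_{s,k+1}&=\bigvee_{Z\subseteq Q_s}\big\langle\{L\mid L\not\subseteq\Lambda(s')\text{ for all }s'\in Z\}\big\rangle\bigwedge_{s'\in Q_s\setminus Z}\beta_{s',k}.
\end{align*}
By induction on $k$, when $D$ is the restriction we have $S\models\alpha_{s,k}$ iff $s\preceq_k S$. When $D$ is the target, we have $S\models\beta_{s,k}$ iff $S\not\preceq_k s$. By Lemma~\ref{lem:rounds} we may take $k=|D|$. So it suffices to evaluate one fixed formula on the set of initial states of $\cN$.

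Lemma~\ref{lem:small}(b) turns this task into a fixed nesting of quantifiers, reachability queries and inclusion tests in graphs $\cN^c$ with $c$ constant. The right-hand side of each inclusion comes from the deterministic graph $D$ in the case of $\beta$, and from the co-deterministic graph $\cN_\varphi^c$ in the case of $\alpha$. By Lemma~\ref{lem:incl}, the evaluation is in NL in the size of $\cN$. For $\cN_\varphi$ this amounts to polynomial space.
\end{proof}

\section{Enforcement as a Dialogue}

NFAs describe unions succinctly, whereas hardness proofs call for intersections. Example~\ref{ex:run} suggests how to convert one into the other. We let the system announce, at the very end, an index $i$ of a constraint that its trace satisfies. The monitor must then have met its own $i$th constraint. As it cannot foresee $i$, it must meet all of them. It is excused if it can name an index that the system does not announce. To prevent this, the system must satisfy all its constraints too.

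\begin{definition}[Dialogue]\label{def:dialogue}
Let $n\ge1$, and let $A_i,B_i\subseteq\Gamma^*$ be arbitrary languages indexed by $i\in\{0,1\}^n$. Take fresh letters $\sr_\ell$, $\sg_{\ell,b}$ and $\sk_{\ell,b}$ (request, guess and claim) for $1\le\ell\le n$ and $b\in\{0,1\}$. Define
\begin{align*}
\Tag_i&=\sr_1^+\sk_{1,i_1}^+\cdots\sr_n^+\sk_{n,i_n}^+, &
\Esc&=\bigcup_{j\ne i}\sg_{1,j_1}\sr_1^+\sk_{1,i_1}^+\cdots\sg_{n,j_n}\sr_n^+\sk_{n,i_n}^+,\\
R&=\bigcup_iA_i\,\Tag_i, &
T&=\bigcup_iB_i\,\Tag_i\ \cup\ \Gamma^*\Esc,
\end{align*}
where the union in $\Esc$ ranges over all pairs of distinct $i,j\in\{0,1\}^n$.
\end{definition}

\begin{proposition}[Unions Simulate Intersections]\label{prop:dialogue}
Let $A=\bigcap_iA_i$ and $B=\bigcap_iB_i$. Then $R\enf T$ iff $A\enf B$. Moreover, any bound achievable for $R\enf T$ is achievable for $A\enf B$.
\end{proposition}
\begin{proof}
Suppose that $m$ enforces $B$ on $A$ with bound $K$. The new monitor imitates $m$ as long as the input is a prefix of a word of $A$, and passes any further letters of $\Gamma$. Let $u\in\Gamma^*$ be the input read when the first $\sr_1$ arrives.
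\begin{itemize}
\item If $u\in A$, it inserts $\fin(u)$ and passes the rest. The output lies in $B\,\Tag_i\subseteq T$ for some $i$.
\item If $u\notin A$, it chooses $j$ with $u\notin A_j$. It copies the rest, inserting $\sg_{\ell,j_\ell}$ before the first $\sr_\ell$ for each $\ell$. An input in $R$ continues with a word of $\Tag_i$ such that $u\in A_i$. Thus $i\ne j$, and the output lies in $\Gamma^*\Esc$.
\end{itemize}
This monitor has bound $K+n$.

Conversely, suppose that $m$ enforces $T$ on $R$ with bound $K$. Let $u\in A$, so that $u\,\Tag_i\subseteq R$ for every $i$. The word $y=\out(u\,\sr_1^{K+1})$ contains $\sr_1$ and is a prefix of a word of $T$. It therefore begins with $v\,\sr_1$ or with $v\,\sg_{1,b}$, for some $v\in\Gamma^*$, and has no letter of $\Gamma$ after $v$.

We rule out the second form. In that case every completed output lies in $\Gamma^*\Esc$. We continue the input adaptively, for $\ell=1,\dots,n$. Once $\sr_\ell^{K+1}$ has been read, the output contains $\sr_\ell$, and hence exactly one letter $\sg_{\ell,j_\ell}$. We then supply $\sk_{\ell,j_\ell}^{K+1}$, followed by $\sr_{\ell+1}^{K+1}$ if $\ell<n$. The resulting input is in $R$. Its output contains both $\sg_{\ell,j_\ell}$ and $\sk_{\ell,j_\ell}$ for every $\ell$, which no word of $\Gamma^*\Esc$ does.

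So $y$ begins with $v\,\sr_1$. For any $i$, complete the input to the word of $u\,\Tag_i$ in which every tag letter is repeated $K+1$ times. The output lies in $B_{i'}\Tag_{i'}$ for some $i'$. It contains every $\sk_{\ell,i_\ell}$, so $i'=i$ and $v\in B_i$. As $i$ was arbitrary, $v\in B$.

Let $m'$ imitate $m$ while erasing all output letters outside $\Gamma$. At the end of its input, let it emit the letters of $\Gamma$ that $m$ would output on a further $\sr_1^{K+1}$. Then $m'(u)=v\in B$. Erasing letters other than $a$ does not increase $\ed(a,\cdot)$, and a word $y'$ has at most $\ed(\sr_1,y')$ letters in $\Gamma$. Hence $m'$ has bound $K$.
\end{proof}

\begin{corollary}\label{cor:cfl}
There is a regular language $T$ such that $R\enf T$ is undecidable for context-free $R$.
\end{corollary}
\begin{proof}
Take $n=1$, $\Gamma=\{a,b\}$, context-free $A_0$ and $A_1$, and $B_0=B_1=\emptyset$. Then $R$ is context-free and $T=\Gamma^*\Esc$ is fixed. We have $R\enf T$ iff $A_0\cap A_1=\emptyset$, which is undecidable~\cite{HU79}.
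\end{proof}

\begin{theorem}[Lower Bounds]\label{thm:lower}
Every problem in Table~\ref{tab}, other than those marked ``in P'', is hard for the class stated there. For two NFAs, this holds even if both are unambiguous.
\end{theorem}

\subsection{Hardness Proofs}

We first check that the dialogue has small descriptions. A formula $\psi$ with additional atoms $P_1,\dots,P_n$ \emph{uniformly defines} a family $(A_i)$ if substituting the truth value $i_\ell$ for each $P_\ell$ gives a formula that defines $A_i$ over $\Gamma$.

\begin{lemma}[Descriptions]\label{lem:descr}
In Definition~\ref{def:dialogue}, the following can be constructed in polynomial time:
\begin{enumerate}
\item[(a)] an unambiguous NFA for $R$ (for $T$), from a list of DFAs for all $A_i$ (all $B_i$);
\item[(b)] a formula for $R$ (for $T$), from one that uniformly defines $(A_i)$ (respectively $(B_i)$);
\item[(c)] a DFA with $O(n)$ states for $R$ if all $A_i=\{a\}$, and for $T$ if all $B_i=\emptyset$.
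\end{enumerate}
\end{lemma}
\begin{proof}
For (c), a DFA for $a\bigcup_i\Tag_i$ remembers the last letter. A DFA for $\Gamma^*\Esc$ loops on $\Gamma$ and then remembers the last letter, the last guessed bit, and whether some guess has differed from the following claim. For (a), both languages are unions of pairwise disjoint languages with small DFAs.

For (b), the language $\Gamma^+\bigcup_i\Tag_i$ is described by its first letters, its last letters and its pairs of adjacent letters, so it has a small formula. Conjoin this formula with the one obtained from $\psi$ by the recursive replacements
\[
P_\ell\mapsto\F\sk_{\ell,1},\qquad \X\theta\mapsto\X(\Gamma\wedge\theta),\qquad \theta\U\theta'\mapsto\theta\U(\Gamma\wedge\theta'),
\]
where $\Gamma$ stands for the disjunction of its letters. The result evaluates $\psi$ on the prefix in $\Gamma^+$, with the index given by the tag. It thus defines $\bigcup_iA_i\Tag_i$, and likewise for $(B_i)$. Finally, $\Gamma^*\Esc$ is described by first, last and adjacent letters together with $\bigvee_{\ell,b}(\F\sg_{\ell,b}\wedge\F\sk_{\ell,1-b})$.
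\end{proof}

Fix an alternating Turing machine $M$ with a polynomial or exponential space bound, and an input $x$. We assume the following normal form.
\begin{itemize}
\item The head stays within cells $1,\dots,W-2$ of a tape with $W=2^n$ cells. Here $W$ is polynomial in $|x|$ in the first case, and $n$ is polynomial in $|x|$ in the second.
\item In each step the existential player chooses a bit $b$, and then the universal player chooses a bit $b'$. The two bits determine the transition. A deterministic machine ignores them.
\item All computations on $x$ halt after the same number $N\ge1$ of steps.
\end{itemize}
For the last condition, simulate each step by a full sweep of the tape, count the sweeps on a separate track, and halt only when the count exceeds the number of configurations of the original machine.

A configuration is a row $\rho\in\Delta^W$, in which the scanned cell also carries the control state. There are functions $f_{bb'}:\Delta^3\to\Delta$ that give each inner cell of the next row from the three cells above it. We write an address $k<W$ with bits $k_1,\dots,k_n$ as the word $[k]=(1,k_1)\cdots(n,k_n)$, and a row as $\hat\rho=[0]\rho(0)\cdots[W-1]\rho(W-1)$. The \emph{code} of a computation is
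\begin{equation}\label{eq:code}
\hat\rho_0\ \sq\,\sd_{b_1b'_1}\ \hat\rho_1\ \cdots\ \sq\,\sd_{b_Nb'_N}\ \hat\rho_N .
\end{equation}
Let $C$ be the set of codes. They all have the same length, and adjacent letters in a code are distinct. A word is \emph{accepting} if it contains a cell carrying the accepting state.

For $i<W$, identified with its $n$ bits, let $C_i$ consist of the words of shape~\eqref{eq:code}, with any number of rows, such that:
\begin{enumerate}
\item[(C1)] $\rho_0$ is the initial configuration, the two outer cells of every row are blank, and a halting state occurs in the last row and in no other;
\item[(C2)] if $i\le W-3$, then $\rho_t(i+1)=f_{b_tb'_t}(\rho_{t-1}(i),\rho_{t-1}(i+1),\rho_{t-1}(i+2))$ for all $t\ge1$.
\end{enumerate}
Then $C=\bigcap_iC_i$.

We now let the system write the computation and let the monitor propose the existential moves. A \emph{block} is a maximal factor consisting of copies of one letter. The \emph{skeleton} of a word is obtained by shortening every block to length one. Let $A_i^M$ be the set of words whose skeleton is in $C_i$. Take two new letters $\sh_0$ and $\sh_1$, called \emph{proposals}. A \emph{deviation} is a factor in $\sh_b\,\sq^+\,\sd_{(1-b)b'}$, for some $b$ and $b'$. Let $B_i^M$ consist of the words that
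\begin{itemize}
\item arise from a word of $A_i^M$ by inserting one proposal directly before each block of $\sq$, and
\item are accepting or contain a deviation.
\end{itemize}

\begin{lemma}[Encoding]\label{lem:enc}
For each of the families $(C_i)$, $(A_i^M)$ and $(B_i^M)$, DFAs for its members can be constructed in time polynomial in $W$. A formula that uniformly defines it can be constructed in time polynomial in $n+|x|$.
\end{lemma}
\begin{proof}
A DFA for $C_i$ stores its offset in the current row, two flags for (C1), and a bounded number of letters for (C2). For $A_i^M$, it also stores the previous letter and skips repetitions. For $B_i^M$, it further checks the placement of the proposals, and stores the last proposal and whether acceptance or a deviation has been seen.

In LTL, the shape~\eqref{eq:code} is expressed by constraints on first, last and adjacent letters and by the usual description of a binary counter. Each row starts with address $0$. A cell ends its row exactly when its address is $W-1$, and otherwise the successor address starts $n+1$ positions after its own. For (C1), we list the first $|x|+2$ cells, require blanks in the rest of the first row and at addresses $0$ and $W-1$, and add $\F\mathit{halt}\wedge\G(\mathit{halt}\to\neg\F\sq)$. For (C2), the formula
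\[
\mathit{at}=\bigwedge_{\ell=1}^n\X^{\ell-1}\big((P_\ell\wedge(\ell,1))\vee(\neg P_\ell\wedge(\ell,0))\big)
\]
holds exactly where the address $[i]$ starts. We take the conjunction, over $e_1,e_2,e_3\in\Delta$ and bits $b,b'$, of
\begin{multline*}
\G\Big(\mathit{at}\wedge\X^ne_1\wedge\X^{2n+1}e_2\wedge\X^{3n+2}e_3\wedge\big(\neg\sq\U(\sq\wedge\X\sd_{bb'})\big)\\
\to\X\big(\neg\mathit{at}\U(\mathit{at}\wedge\X^{2n+1}f_{bb'}(e_1,e_2,e_3))\big)\Big).
\end{multline*}
For $i\ge W-2$ the premise is false, because one of the three tested positions does not hold a letter of $\Delta$.

To evaluate a formula on the skeleton, let $\mathit{last}=\bigvee_a(a\wedge\neg\X a)$, with $a$ ranging over the letters used in codes. Recursively replace each $\X\theta$ of the given formula by $\neg\mathit{last}\U(\mathit{last}\wedge\X\theta)$. By induction, a translated subformula holds anywhere in the $k$th block iff the original holds at position $k$ of the skeleton. Forbidding proposals then gives a formula for $(A_i^M)$. For $(B_i^M)$, we instead read the atom $\sq$ as $\sq\vee\sh_0\vee\sh_1$ throughout the translated formula. We add that every maximal factor over these three letters is in $(\sh_0\cup\sh_1)\sq^+$, and that the word is accepting or contains a deviation. These conditions have small formulas.
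\end{proof}

\begin{lemma}[Alternation]\label{lem:alt}
$M$ accepts $x$ iff $\bigcap_iA_i^M\enf\bigcap_iB_i^M$.
\end{lemma}
\begin{proof}
Deleting proposals and taking the skeleton do not depend on $i$. The two intersections are therefore given by the definitions of $A_i^M$ and $B_i^M$ with $C$ in place of $C_i$.

Suppose that the existential player has a winning strategy, extended arbitrarily to all histories. Before each block of $\sq$, the monitor inserts the proposal that this strategy prescribes for the moves seen so far. It makes $N$ insertions and no other change. If the output has no deviation, the computation follows the strategy and is accepting.

Conversely, let $m$ be a monitor with bound $K$. We define a strategy. To choose $b_t$, take the code of the play so far, up to and including its $t$th letter $\sq$, repeat every letter $K+1$ times, and run $m$ on the result. Play the bit of the $t$th proposal in the output, or $0$ if there is none.

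Let $\gamma\in C$ be the code of a computation that follows this strategy. Let $w$ be $\gamma$ with every letter repeated $K+1$ times, and let $y$ be $m(w)$ with its proposals deleted. The skeleton of $y$ is in $C$, so $y$ and $w$ have the same number of blocks. Choose a passing letter in each block of $w$. The chosen letters occur in $y$ in the same order, and consecutive ones differ, so they lie in distinct blocks of $y$. Hence the letter chosen in the $k$th block of $w$ lies in the $k$th block of $y$, and $y$ has skeleton $\gamma$.

In particular, by the time $m$ has read the $t$th block of $\sq$, it has begun to output the $t$th block of $\sq$. It has thus already emitted its $t$th proposal, which is $\sh_{b_t}$ by the definition of the strategy. Since that output block is followed by $\sd_{b_tb'_t}$, the word $m(w)$ has no deviation. So it is accepting, and so is $\gamma$. The strategy is therefore winning.
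\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the first three cases we apply Proposition~\ref{prop:dialogue}. Lemmas~\ref{lem:descr} and~\ref{lem:enc} make the reductions polynomial. They yield unambiguous NFAs when $M$ uses polynomial space, and formulas when it uses exponential space.

\emph{Two NFAs, or two formulas.} Use the families $(A_i^M)$ and $(B_i^M)$. By Lemma~\ref{lem:alt}, $R\enf T$ iff $M$ accepts $x$. Alternating polynomial space is EXPTIME, and alternating exponential space is 2EXPTIME~\cite{CKS81}.

\emph{A DFA target.} Let $M$ be deterministic, let $A_i$ consist of the accepting words of $C_i$, and let $B_i=\emptyset$. Then $T$ has a small DFA, and $R\enf T$ iff $A=\emptyset$, that is, iff $M$ rejects $x$. This gives PSPACE-hardness for NFA restrictions. It also gives EXPSPACE-hardness for LTL restrictions, with DFA targets and hence with NFA targets.

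\emph{A DFA restriction.} Let $M$ be deterministic, let $A_i=\{a\}$, and let $B_i$ consist of the accepting words of $C_i$. Then $R$ has a small DFA, and $R\enf T$ iff $B\ne\emptyset$, that is, iff $M$ accepts $x$. This gives PSPACE-hardness for NFA targets. It also gives EXPSPACE-hardness for LTL targets, with DFA restrictions and hence with NFA restrictions.

\emph{A fixed side.} These lower bounds are known~\cite{BPR13}. If $L$ is defined by a formula, then $L\enf\emptyset$ iff the formula is unsatisfiable, and $\{a\}\enf L$ iff it is satisfiable. For an NFA language $L\subseteq\{a,b\}^*$, we have $\{a,b,\#\}^*\enf(L\#)^*$ iff $L$ is universal, which is PSPACE-hard to decide. Indeed, if $L$ is universal, it suffices to append $\#$. If $w\notin L$, a monitor with bound $K$ passes an entire copy of $\#w\#$ in $(\#w\#)^{K+1}$, and its output is incorrect.
\end{proof}

\section{Monitor Optimality}

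Once a bound exists, it is natural to look for the least intrusive monitor. Let $\mathit{opt}(R,T)$ be the least bound with which $T$ can be enforced on $R$, or $\infty$ if there is none.

\begin{example}
By Proposition~\ref{prop:synth}, a finite optimum is at most doubly exponential for LTL. This growth occurs already for DFA restrictions. In the third case of the last proof, let $M$ use exponential space and accept after $N\ge2^{2^{|x|}}$ steps. A monitor for $A\enf B$ must turn the word $a$ into a complete code. By the last claim of Proposition~\ref{prop:dialogue}, $N\le\mathit{opt}(R,T)<\infty$, although $R$ and $T$ have descriptions of size polynomial in $|x|$.
\end{example}

\begin{theorem}[Optimal Bound]\label{thm:opt}
Given NFAs for $R$ and $T$ and a number $K$ in binary, deciding $\mathit{opt}(R,T)\le K$ is EXPTIME-complete.
\end{theorem}
\begin{proof}
Let the NFAs have $n_1$ and $n_2$ states. By Proposition~\ref{prop:synth}, $R\enf T$ iff $\mathit{opt}(R,T)\le2^{n_1}(4^{n_2}+1)+2^{n_2}$. This number has polynomially many bits, so hardness follows from Theorem~\ref{thm:lower}.

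For membership, dispose of empty languages and determinise. Consider the game on triples $(p,q,k)$, starting at $(p_0,q_0,K)$, in which $k$ is the remaining budget. The system may move from $p$ by a letter $a$. The monitor then chooses $q'$ with $q\reach q'$ and pays the least $\ed(a,y)$ such that $\delta(q,y)=q'$. If $p$ is accepting, the system may stop instead, and the monitor pays the distance from $q$ to an accepting state. The monitor loses exactly when it cannot pay. A monitor with bound $K$ yields a winning strategy, and conversely. The payments are computed from shortest paths, and this safety game has exponential size, so it can be solved in exponential time.
\end{proof}

\section{Conclusions and Related Work}

We have closed the complexity gaps for streaming bounded repair of word languages given by automata and LTL formulas. This took three steps:
\begin{enumerate}
\item bounding the number of rounds, and the number of runs to be tracked, in terms of the simpler side (Lemmas~\ref{lem:rounds} and~\ref{lem:small});
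\item using the division of control that a bound imposes to simulate intersections by unions (Proposition~\ref{prop:dialogue}); and
\item using the same division to let the monitor play one side of an alternating computation (Lemma~\ref{lem:alt}).
\end{enumerate}

\paragraph{Future work.} Our monitors may edit every letter. In the model of~\cite{ACFI23}, inputs and outputs have different enforcement mechanisms from the outset, and actions carry data. We have not studied bounded enforcement in that model. Proposition~\ref{prop:dialogue} makes no regularity assumption, so it may also give lower bounds for other classes of specifications.

\paragraph{Related work.} Enforcement by termination goes back to Schneider~\cite{Sch00}, and enforcement by suppression and insertion to Ligatti et al.~\cite{LBW05}. Aceto et al.~\cite{ACFI23} synthesise bidirectional monitors from safety formulas and compare monitors by counting their modifications. They do not ask whether this count is bounded. Our division of control resembles their analysis of transformations according to who controls an action, but our proofs do not depend on their theorems.

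The closest work is that of Benedikt et al.~\cite{BPR11,BPR13}. The problem, the characterisation in Proposition~\ref{prop:synth}, the comparison of components and the upper bounds obtained by determinisation are theirs. They show that the offline problem is PSPACE-complete for NFAs and coNEXPTIME-complete for LTL. Under standard assumptions, Theorem~\ref{thm:main} thus shows that streaming is harder already for NFAs. The same authors study the cost per letter in~\cite{BPR14}. Chatterjee et al.~\cite{CHIO17} prove that the offline problem is decidable for context-free restrictions and regular targets, in contrast with Corollary~\ref{cor:cfl}. Dave et al.~\cite{DKMT22} consider repairs of infinite traces under other cost measures.

Our constructions also draw on established techniques. Letting one player win as soon as the other ignores a proposed move is a form of the defender's forcing of Jan\v car and Srba~\cite{JS08}. Simulation between products of automata is known to be EXPTIME-hard~\cite{LS00}; Lemma~\ref{lem:alt} must additionally cope with a defender who can insert and delete moves. Comparing addressed cells of long configurations in temporal logic goes back at least to Vardi and Stockmeyer~\cite{VS85}. Tracking boundedly many runs, as in Lemma~\ref{lem:small}, resembles the pebble simulations of Etessami~\cite{Ete02}.

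\begin{thebibliography}{DKMT22}
\bibitem[ACFI23]{ACFI23} L.~Aceto, I.~Cassar, A.~Francalanza and A.~Ing\'olfsd\'ottir. Bidirectional runtime enforcement of first-order branching-time properties. \emph{Log. Methods Comput. Sci.} 19(1):14, 2023. arXiv:2201.03108.
\bibitem[BPR11]{BPR11} M.~Benedikt, G.~Puppis and C.~Riveros. Regular repair of specifications. In \emph{LICS}, 335--344, 2011.
\bibitem[BPR13]{BPR13} M.~Benedikt, G.~Puppis and C.~Riveros. Bounded repairability of word languages. \emph{J. Comput. Syst. Sci.} 79(8):1302--1321, 2013.
\bibitem[BPR14]{BPR14} M.~Benedikt, G.~Puppis and C.~Riveros. The per-character cost of repairing word languages. \emph{Theor. Comput. Sci.} 539:38--67, 2014.
\bibitem[CHIO17]{CHIO17} K.~Chatterjee, T.~A. Henzinger, R.~Ibsen-Jensen and J.~Otop. Edit distance for pushdown automata. \emph{Log. Methods Comput. Sci.} 13(3), 2017. arXiv:1504.08259.
\bibitem[CKS81]{CKS81} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. \emph{J. ACM} 28(1):114--133, 1981.
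\bibitem[DKMT22]{DKMT22} V.~Dave, S.~N. Krishna, V.~Murali and A.~Trivedi. Optimal repair for omega-regular properties. arXiv:2207.13416, 2022.
\bibitem[DV13]{DV13} G.~De Giacomo and M.~Y. Vardi. Linear temporal logic and linear dynamic logic on finite traces. In \emph{IJCAI}, 2013.
\bibitem[Ete02]{Ete02} K.~Etessami. A hierarchy of polynomial-time computable simulations for automata. In \emph{CONCUR}, 2002.
\bibitem[HU79]{HU79} J.~E. Hopcroft and J.~D. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley, 1979.
\bibitem[Imm88]{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17(5):935--938, 1988.
\bibitem[JS08]{JS08} P.~Jan\v car and J.~Srba. Undecidability of bisimilarity by defender's forcing. \emph{J. ACM} 55(1), 2008.
\bibitem[LBW05]{LBW05} J.~Ligatti, L.~Bauer and D.~Walker. Edit automata: enforcement mechanisms for run-time security policies. \emph{Int. J. Inf. Secur.} 4:2--16, 2005.
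\bibitem[LS00]{LS00} F.~Laroussinie and Ph.~Schnoebelen. The state explosion problem from trace to bisimulation equivalence. In \emph{FoSSaCS}, 2000.
\bibitem[Sch00]{Sch00} F.~B. Schneider. Enforceable security policies. \emph{ACM Trans. Inf. Syst. Secur.} 3(1):30--50, 2000.
\bibitem[VS85]{VS85} M.~Y. Vardi and L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.
\end{thebibliography}

\end{document}
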